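\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}

\title{On the wave breaking of Novikov solutions with a sign-changing momentum density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a solution of the Novikov equation with initial datum in $H^s(\R)$, $s>5/2$, exists for all positive times if and only if its momentum density does not change sign. This is the counterpart of McKean's breaking criterion for the Camassa-Holm equation, except that the order of the signs plays no role. The main step is a dynamic estimate: in a global solution, all the energy eventually overtakes any characteristic that has some momentum ahead of it.
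\end{abstract}

\section{Introduction}

We study the Cauchy problem for the Novikov equation \cite{No},
\begin{equation}\label{N}
\left\{
\begin{array}{l}
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx},\qquad (t,x)\in\R_+\times\R,\\
u(0,x)=u_0(x),\quad x\in\R .
\end{array}
\right.
\end{equation}
This equation is a cubic relative of the Camassa-Holm (CH) and Degasperis-Procesi (DP) equations. Like them, it is completely integrable \cite{No,HW}, and it transports the momentum density $y=u-u_{xx}$:
\begin{equation}\label{Ny}
y_t+u^2y_x+3uu_xy=0 .
\end{equation}
It also has peaked solitary waves, $u(t,x)=\pm\sqrt c\,e^{-|x-ct|}$ with $c>0$. Unlike CH and DP, it is invariant under $u\mapsto -u$, so that peakons and antipeakons both travel to the right. We will use the two conservation laws
\begin{equation}\label{EF}
E(u)=\int_\R u^2+u_x^2\qquad\text{and}\qquad F(u)=\int_\R u^4+2u^2u_x^2-\frac13u_x^4 .
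\end{equation}

A basic question for these equations is to decide from the initial datum whether the wave breaks. For CH it was answered by McKean \cite{McK1,McK2} (see \cite{JNZ} for a direct proof): breaking occurs if and only if some positive momentum lies at the left of some negative momentum. For DP, a sharp criterion was obtained recently by Luo, Ye and Yin \cite{LYY}. For both equations, a momentum density that is nonpositive at the left of some point and nonnegative at its right gives a global solution (see \cite{LY} for DP).

For the Novikov equation, solutions are known to be global when $y_0=u_0-u_{0,xx}$ has a constant sign \cite{WY}. In the other direction there are sufficient conditions for breaking. Jiang and Ni \cite{JN} consider a single change of sign, with a further condition on $u_0$ at the point where it occurs. Chen, Guo, Liu and Qu \cite{CGLQ} consider data that are steep enough at one point. As far as we know, no necessary and sufficient condition was available, even for a single change of sign. One obstacle is that the nonlocal terms in the equations for $u\pm u_x$ are cubic. They have no sign, whereas for CH they are quadratic and do have one.

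In this paper we give such a condition: every change of sign leads to breaking. The heuristic picture of a wave leaving momentum behind comes from Khorbatly and Molinet \cite{KM}. In their proof of the stability of the DP peakon, they replace the global sign condition on $y$ by a dynamic argument. They combine the sign of $u-u_x$, at the left of the characteristic where $y$ changes sign, with the transport law for $y$, and find that the negative momentum is stretched and left behind by the wave. These two ingredients also appear in our proof, near a change of sign of an arbitrary solution. Once the waves have left a block of momentum behind, the sign of $u-u_x$ at the right end of the block is dictated by this block alone. On the other hand, this sign propagates to the right and then persists. For two blocks of opposite signs, these two facts contradict each other.

In \cite{KM} the wave leaves because the solution is close to a peakon. We have no such information, and most of our work consists in proving that the waves always leave. For this we express the energy at the left of a characteristic as the squared distance from a fixed vector to a moving subspace of $L^2(\R)$. The operator $K$ in this formula is a continuous version of the multipeakon Lax matrix of Hone, Lundmark and Szmigielski \cite{HLS}. Kardell and Lundmark observed that the multipeakon eigenvalues lie in the right half-plane whatever the signs of the amplitudes (see \cite{Ka}). The formula itself is an instance of the QR factorization method for Toda flows \cite{Sy,DLT}, which was applied to infinite sums of CH peakons in \cite{Li}.

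We now fix some notation and state the results. For $u_0\in H^s(\R)$ with $s>5/2$, the function $y_0$ is continuous and tends to $0$ at infinity. We denote by $T^*\in\,]0,+\infty]$ the maximal time of existence of the solution in $H^s(\R)$, and by $q$ its flow:
\begin{equation}\label{defq}
q_t(t,\xi)=u^2(t,q(t,\xi)),\qquad q(0,\xi)=\xi .
\end{equation}

\begin{hypothesis}\label{hyp}
The momentum density $y_0=u_0-u_{0,xx}$ takes both positive and negative values.
\end{hypothesis}

\begin{theorem}[Sharp breaking criterion]\label{main}
Let $u_0\in H^s(\R)$ with $s>5/2$. Then $T^*<+\infty$ if and only if $u_0$ satisfies Hypothesis \ref{hyp}. In this case $u$ remains bounded and
\begin{equation}\label{break}
\liminf_{t\nearrow T^*}\ \inf_{x\in\R}\,(uu_x)(t,x)=-\infty .
\end{equation}
\end{theorem}

Nothing is assumed on the size of the datum, on the integrability of $y_0$, or on the number of changes of sign. By the symmetry $u(t,x)\mapsto u(-t,-x)$, the same data also break in negative time.

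\begin{corollary}\label{coro}
Let $s>5/2$ and $u_0\in H^s(\R)\setminus\{0\}$. The solution breaks in finite time if $u_0$ vanishes at some point, or if $|u_0'|>|u_0|$ at some point. Moreover, the data that give rise to global solutions form a closed set with empty interior in $H^s(\R)$.
\end{corollary}

Theorem \ref{main} rests on the following result, which we prove without using the sign of $y_0$.

\begin{theorem}[Escape of the energy]\label{escape}
Let $u_0\in H^s(\R)$ with $s>5/2$ be such that $T^*=+\infty$. If $y_0$ does not vanish identically on $]\xi,+\infty[$, then
\begin{equation}\label{esc}
\lim_{t\to+\infty}\int_{-\infty}^{q(t,\xi)}(u^2+u_x^2)(t,x)\,dx=0 .
\end{equation}
\end{theorem}

Some regularity of $y_0$ is needed in Theorem \ref{main}. Indeed, it fails for Dirac masses: an antipeakon placed far behind a faster peakon never meets it. Our proof is by contradiction and gives no bound on $T^*$. We do not treat the range $3/2<s\le5/2$, nor the periodic problem.

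\section{Well-posedness results}

From now on $s>5/2$. We first recall the local theory.

\begin{proposition}[Strong solutions \cite{NZ,HH,WY}]\label{WP}
For any $u_0\in H^s(\R)$, the problem \eqref{N} has a unique maximal solution $u\in C([0,T^*[;H^s)\cap C^1([0,T^*[;H^{s-1})$. The functionals $E$ and $F$ are conserved. If $T^*<+\infty$, then $\|u(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*[$.
\end{proposition}

In particular $\|u(t)\|_{L^\infty}^2\le E(u_0)/2$. For each $t<T^*$, the map $q(t,\cdot)$ is an increasing $C^2$-diffeomorphism of $\R$. By \eqref{Ny} and \eqref{defq},
\begin{equation}\label{transport}
q_\xi(t,\xi)=\exp\Big(2\int_0^t(uu_x)(\tau,q(\tau,\xi))\,d\tau\Big),\qquad
y(t,q(t,\xi))\,q_\xi(t,\xi)^{3/2}=y_0(\xi).
\end{equation}
Hence the sign of $y$ is constant along the characteristics, and for $\xi_1<\xi_2$,
\begin{equation}\label{twothirds}
\int_{q(t,\xi_1)}^{q(t,\xi_2)}|y(t,x)|^{2/3}\,dx=\int_{\xi_1}^{\xi_2}|y_0(x)|^{2/3}\,dx .
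\end{equation}
The analogous identity for $|y|^{1/3}$ is used for DP in \cite{LYY}.

We introduce the operator $G=(1+\partial_x)^{-1}$ and its adjoint $G^*=(1-\partial_x)^{-1}$. They have norm one on $L^2(\R)$ and are given by
$$
Gf(x)=\int_{-\infty}^xe^{z-x}f(z)\,dz,\qquad G^*f(x)=\int_x^{+\infty}e^{x-z}f(z)\,dz .
$$
We set
\begin{equation}\label{defA}
\mu=\frac y2,\qquad A=\frac{u-u_x}2=G\mu,\qquad B=\frac{u+u_x}2=G^*\mu,\qquad I=G(A^3),
\end{equation}
so that
\begin{equation}\label{rel}
u=A+B,\qquad u_x=B-A,\qquad A_x=\mu-A,\qquad B_x=B-\mu .
\end{equation}
Note that $A$ is of class $C^1$ in $(t,x)$. Finally we write $D=\partial_t+u^2\partial_x$. In the sense of distributions,
\begin{equation}\label{comm}
D\mu=-3uu_x\mu\qquad\text{and}\qquad \partial_xDf=Df_x+2uu_xf_x .
\end{equation}
The next lemma is a compact form of the equation for $u-u_x$ along the characteristics (compare with \cite{JN,CGLQ}).

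\begin{lemma}\label{lemDA}
Any solution given by Proposition \ref{WP} satisfies
\begin{equation}\label{DA}
DA=-uAB+2I .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rel} and \eqref{comm},
$$
(1+\partial_x)DA=D\mu+2uu_x(\mu-A)=-uu_x\mu-2A(B^2-A^2).
$$
Since $(AB)_x=u_x\mu$ and $u+u_x=2B$, we also have $(1+\partial_x)(uAB)=2AB^2+uu_x\mu$. The sum of these two expressions is $2A^3=2(1+\partial_x)I$. The lemma follows because $1+\partial_x$ is injective on $L^2(\R)$.
\end{proof}

\section{Some static estimates}

In this section we show that the sign of the momentum on an interval determines the signs of $A$ and $I$ at its right end, provided that $A$ is small in $L^3$. We first check that smallness in $L^2$ is enough.

\begin{lemma}\label{lemL3}
There exists $C_0>0$, depending only on $E(u_0)$ and $F(u_0)$, such that for all $t<T^*$ and $x\in\R$,
$$
\|A(t)\|_{L^3(]-\infty,x[)}\le C_0\|A(t)\|_{L^2(]-\infty,x[)}^{1/3}.
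$$
\end{lemma}

\begin{proof}
By \eqref{EF}, $\int u_x^4\le6\|u\|_{L^\infty}^2E-3F\le3E^2-3F$, and $\int u^4\le E^2/2$. Thus $A(t)$ is bounded in $L^4(\R)$, and we conclude by interpolation.
\end{proof}

In the next two lemmas the time is fixed, $u\in H^s(\R)$, and $C$ denotes a universal constant.

\begin{lemma}\label{lemunit}
If $y$ has a constant sign on an interval $J$ of length at most one, then
$$
\int_J|y|^{2/3}\le C\|A\|_{L^3(J)}^{2/3}.
$$
\end{lemma}

\begin{proof}
We may assume that $y\ge0$ on $J$. Let $\chi(x)=\dist(x,\partial J)^{2/5}$. The norms $\|\chi-\chi'\|_{L^{3/2}(J)}$ and $\|\chi^{-2}\|_{L^1(J)}$ are bounded by a universal constant. Since $\mu=A+A_x$ and $\chi$ vanishes on $\partial J$,
$$
\int_J\mu\chi=\int_JA(\chi-\chi')\le C\|A\|_{L^3(J)} .
$$
It remains to use H\"older's inequality, $\int_J\mu^{2/3}\le(\int_J\mu\chi)^{2/3}(\int_J\chi^{-2})^{1/3}$.
\end{proof}

\begin{lemma}\label{lemblock}
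Assume that $y\ge0$ on $[x_1,x_2]$, and that $A(x_2)\le0$ or $I(x_2)\le0$. Then
\begin{equation}\label{block}
\int_{x_1}^{x_2}y^{2/3}\le C\|A\|_{L^3(]-\infty,x_2[)}^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
By translation we take $x_1=0$. We set $\eps=\|A\|_{L^3(]-\infty,x_2[)}$ and $A^\pm=\max(\pm A,0)$.

Since $(e^xA)_x=e^x\mu$, the function $e^xA$ is nondecreasing on $[0,x_2]$. Therefore $e^xA^-$ and $A^-$ are nonincreasing there. If $x_2>1$, this gives $A^-(1)\le\eps$, and then $A^-(x)\le\eps e^{1-x}$ on $[1,x_2]$. For any value of $x_2$ we thus have
\begin{equation}\label{Aminus}
\int_0^{x_2}e^x(A^-)^3\,dx\le e\,\eps^3+\frac e2\,\eps^3\le5\eps^3 .
\end{equation}
If $A(x_2)\le0$, then $A^+=0$ on $[0,x_2]$. If $I(x_2)\le0$, then $\int_{-\infty}^{x_2}e^xA^3\,dx\le0$, and \eqref{Aminus} gives
$$
\int_0^{x_2}e^x(A^+)^3\,dx\le\int_{-\infty}^0e^x|A|^3\,dx+\int_0^{x_2}e^x(A^-)^3\,dx\le6\eps^3 .
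$$
In both cases $\int_0^{x_2}e^x|A|^3\,dx\le11\eps^3$. On $J_n=[n,n+1]\cap[0,x_2]$ we thus have $\|A\|_{L^3(J_n)}^3\le11e^{-n}\eps^3$. Applying Lemma \ref{lemunit} on each $J_n$ and summing over $n\ge0$, we obtain \eqref{block}.
\end{proof}

\section{A dynamic estimate on the energy behind a characteristic}

In this section we prove Theorem \ref{escape}. For real $f,g\in L^2(\R)$, we denote by $W_{f,g}$ the Hilbert-Schmidt operator
$$
W_{f,g}v(x)=f(x)\int_{-\infty}^xg(z)v(z)\,dz ,
$$
and by $f\otimes f$ the operator $v\mapsto\langle v,f\rangle f$. Note that $W_{f,f}+W_{f,f}^*=f\otimes f$. With the solution $u$ we associate the compact operator
\begin{equation}\label{defK}
K(t)=4\,G\,W_{\mu(t),\mu(t)}\,G^* .
\end{equation}
Since $G\mu=A$, it satisfies, whatever the sign of $\mu$,
\begin{equation}\label{rankone}
K(t)+K(t)^*=4\,A(t)\otimes A(t).
\end{equation}
We write $K_0=K(0)$, $A_0=A(0)$ and $\mu_0=\mu(0)$. We denote by $N_\xi$ the subspace of the functions of $L^2(\R)$ that vanish on $]-\infty,\xi[$.

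\subsection{A formula for the localized energy}

Let $T<T^*$, and consider on $[0,T]$ the linear equation
\begin{equation}\label{lin}
Dv+uu_xv=4W_{A,A}v .
\end{equation}
To solve it we use the change of unknown $\tilde v=Q(t)v:=q_\xi^{1/2}\,v\circ q(t,\cdot)$. The map $Q(t)$ is unitary on $L^2(\R)$. It is also an isomorphism of $H^1(\R)$, because $q_\xi$, $1/q_\xi$ and $q_{\xi\xi}$ are bounded. By \eqref{transport}, the equation \eqref{lin} becomes
\begin{equation}\label{linL}
\tilde v_t=4W_{\sigma,\sigma}\tilde v,\qquad\text{with}\quad\sigma=Q(t)A(t)\in C([0,T];H^1).
\end{equation}
This is a linear differential equation with bounded continuous coefficients, both in $L^2(\R)$ and in $H^1(\R)$. Let $\tilde L(t)$ be its propagator and let $L(t)=Q(t)^{-1}\tilde L(t)$. For $v_0\in H^1(\R)$, the function $v(t)=L(t)v_0$ is the unique solution of \eqref{lin} with datum $v_0$ in the class
$$
Z=C([0,T];H^1)\cap C^1([0,T];L^2).
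$$
The operators $W_{\sigma,\sigma}$ leave $N_\xi$ invariant, and hence so do $\tilde L(t)$ and its inverse. Therefore
\begin{equation}\label{nest}
L(t)N_\xi=N_{q(t,\xi)} .
\end{equation}
The following form of the Lax equation is verified in the appendix.

\begin{lemma}\label{lemLax}
If $v\in Z$ solves \eqref{lin}, then $t\mapsto K(t)v(t)$ belongs to $Z$ and solves \eqref{lin}.
\end{lemma}

\begin{proposition}\label{proformula}
For all $t\in[0,T^*[$ and $\xi\in\R$,
\begin{equation}\label{formula}
\|A(t)\|_{L^2(]-\infty,q(t,\xi)[)}=\dist_{L^2}\big(A_0,\ e^{tK_0}N_\xi\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lemLax}, uniqueness and density, $K(t)L(t)=L(t)K_0$ on $L^2(\R)$. Set $S=L^*L=\tilde L^*\tilde L$. Using \eqref{linL} and then \eqref{rankone}, we get
$$
S'=4\tilde L^*(\sigma\otimes\sigma)\tilde L=4L^*(A\otimes A)L=L^*(K^*+K)L=K_0^*S+SK_0 .
$$
As $S(0)$ is the identity, $S(t)=e^{tK_0^*}e^{tK_0}$. Hence the invertible operator $U(t)=L(t)e^{-tK_0}$ is unitary, and $K(t)=U(t)K_0U(t)^*$.

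Taking the symmetric parts in this last identity and using \eqref{rankone}, we find $A(t)=\pm U(t)A_0$. On the other hand, \eqref{nest} reads $N_{q(t,\xi)}=U(t)e^{tK_0}N_\xi$. The left-hand side of \eqref{formula} is the distance from $A(t)$ to $N_{q(t,\xi)}$, so the result follows.
\end{proof}

\subsection{Two spectral properties}

From now on $L^2(\R)$ and $N_\xi$ are complexified. This does not change \eqref{formula}, since $A_0$ and $K_0$ are real. A root vector of an operator $K$ is a nonzero element of $\ker(K-\lambda)^n$ for some $\lambda\in\mathbb C$ and $n\ge1$. The singular values of a compact operator are denoted by $s_1\ge s_2\ge\cdots$. We will apply the following theorem of Krein, stated in \cite{GK} for the dissipative operator $iK$.

\begin{proposition}[{\cite[Chapter V, \S4]{GK}}]\label{Krein}
Let $K$ be a compact operator on a complex separable Hilbert space. Assume that $K+K^*$ is nonnegative and of trace class, and that $ns_n(K)\to0$. Then the root vectors of $K$, those associated with $\lambda=0$ included, span a dense subspace.
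\end{proposition}

\begin{lemma}\label{lemcomplete}
The function $A_0$ belongs to the closed span of the root vectors of $K_0$ associated with eigenvalues of positive real part.
\end{lemma}

\begin{proof}
\emph{Step 1.} We prove that $ns_n(K_0)\to0$. We first claim that
\begin{equation}\label{sn}
s_n(W_{f,g})\le\frac1n\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Indeed, assume that $f$ and $g$ have norm one. Divide $\R$ into $n$ intervals, on each of which $f^2+g^2$ has integral $2/n$. The off-diagonal blocks of $W_{f,g}$ form an operator of rank at most $n-1$. Each diagonal block has norm at most $1/n$. This gives \eqref{sn}.

Now let $\mu_R=\mu_0\mathbf 1_{[-R,R]}$ and $K_R=4GW_{\mu_R,\mu_R}G^*$. Since $G\mathbf 1_{[-R,R]}$ and $W_{\mu_R,\mu_R}$ are Hilbert-Schmidt, $K_R$ is of trace class, and thus $ns_n(K_R)\to0$. Moreover,
$$
W_{\mu_0,\mu_0}-W_{\mu_R,\mu_R}=W_{\mu_0-\mu_R,\mu_0}+W_{\mu_R,\mu_0-\mu_R} .
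$$
Ky Fan's inequality and \eqref{sn} then yield
$$
ns_{3n}(K_0)\le ns_n(K_R)+8\|\mu_0\|_{L^2}\|\mu_0-\mu_R\|_{L^2}.
$$
We conclude by letting $n\to\infty$ and then $R\to\infty$.

\emph{Step 2.} By \eqref{rankone} and Step 1, Proposition \ref{Krein} applies to $K_0$, and all the eigenvalues satisfy $\re\lambda\ge0$. Suppose that $K_0v=\lambda v$ with $\re\lambda=0$. Then \eqref{rankone} gives $\langle v,A_0\rangle=0$, and so $K_0^*v=\bar\lambda v$. Thus the eigenspace of $\lambda$ reduces $K_0$. It therefore contains all the root vectors associated with $\lambda$, and it is orthogonal to the other root vectors.

Consequently $L^2(\R)$ is the orthogonal sum of the closed span in the statement and of the eigenspaces with $\re\lambda=0$. Since $A_0$ is orthogonal to the latter, the lemma follows.
\end{proof}

The second property is a unique continuation result. It has no analogue for a finite sum of peakons.

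\begin{lemma}\label{lemUC}
Let $Y$ be a finite-dimensional subspace of $L^2(\R)$ such that $K_0^*Y=Y$. Let $J$ be a nonempty open interval on which $y_0$ has no zero. Then the only element of $Y$ that vanishes on $J$ is $0$.
\end{lemma}

\begin{proof}
Let $Y_0$ be the space of the elements of $Y$ that vanish on $J$. Take $v\in Y_0$ and write $v=K_0^*v_1$ with $v_1\in Y$. Setting $w=G^*v_1$ and $\varphi(x)=\int_x^{+\infty}\mu_0w$, we have
\begin{equation}\label{ode}
v'+v=4\mu_0\varphi,\qquad\varphi'=-\mu_0w,\qquad w'=w-v_1 .
\end{equation}
These three equations show successively that $\varphi$, $w$ and $v_1$ vanish on $J$. Thus $Y_0$ is invariant under the inverse of $K_0^*|_Y$.

If $Y_0\ne\{0\}$, we can therefore choose $v\neq0$ in $Y_0$ such that $v_1=\nu v$ for some $\nu\in\mathbb C$. Then \eqref{ode} is a linear differential system for $(v,\varphi,w)$ with continuous coefficients. Its solution vanishes on $J$, and hence on $\R$. This is a contradiction.
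\end{proof}

\subsection{Proof of Theorem \ref{escape}}

\emph{Step 1.} We first prove that, if $y_0\not\equiv0$ on $]\xi,+\infty[$, then
\begin{equation}\label{escA}
\|A(t)\|_{L^2(]-\infty,q(t,\xi)[)}+\|A(t)\|_{L^3(]-\infty,q(t,\xi)[)}\longrightarrow0\qquad\text{as }t\to+\infty .
\end{equation}
Let $c>0$. Since $K_0$ is compact, it has finitely many eigenvalues with $\re\lambda>c$. Let $\Pi$ be the corresponding Riesz projection and let $X_c$ be its range, which is finite-dimensional. As $K_0$ is bounded, there exist $\gamma>0$ and $C>0$ such that
\begin{equation}\label{gap}
\|e^{-tK_0}\Pi\|\le Ce^{-(c+2\gamma)t},\qquad\|e^{tK_0}(1-\Pi)\|\le Ce^{(c+\gamma)t},\qquad\forall t\ge0 .
\end{equation}

We claim that $\Pi N_\xi=X_c$. Indeed, let $f\in X_c$ be orthogonal to $\Pi N_\xi$. Then $\Pi^*f$ vanishes on $]\xi,+\infty[$. Lemma \ref{lemUC}, applied to the range of $\Pi^*$, gives $\Pi^*f=0$. Hence $\|f\|^2=\langle\Pi f,f\rangle=\langle f,\Pi^*f\rangle=0$.

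There is thus a linear map $R:X_c\to N_\xi$ such that $\Pi R$ is the identity of $X_c$. For $f\in X_c$, the function $n(t)=Re^{-tK_0}f$ belongs to $N_\xi$, and by \eqref{gap},
$$
\|e^{tK_0}n(t)-f\|_{L^2}=\|e^{tK_0}(1-\Pi)n(t)\|_{L^2}\le C'e^{-\gamma t}\|f\|_{L^2}.
$$
It follows that
$$
\limsup_{t\to+\infty}\ \dist\big(A_0,e^{tK_0}N_\xi\big)\le\dist(A_0,X_c).
$$
By Lemma \ref{lemcomplete}, the right-hand side tends to $0$ as $c\to0$. Proposition \ref{proformula} and Lemma \ref{lemL3} then give \eqref{escA}.

\emph{Step 2.} Since
$$
\int_{-\infty}^x(u^2+u_x^2)=4\int_{-\infty}^xA^2+u(x)^2,
$$
it remains to show that $u(t,q(t,\xi))\to0$. Choose $\xi<\xi_1<\xi_2$ such that $y_0$ has no zero on $[\xi_1,\xi_2]$. By continuity of $y_0$, \eqref{escA} also holds at $\xi_2$. Set $\ell(t)=q(t,\xi_2)-q(t,\xi_1)$. By \eqref{twothirds} and Lemma \ref{lemunit},
$$
0<\int_{\xi_1}^{\xi_2}|y_0|^{2/3}\le C\,(1+\ell(t))\,\|A(t)\|_{L^3(]-\infty,q(t,\xi_2)[)}^{2/3},
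$$
so that $\ell(t)\to+\infty$. Integrating $(e^{-x}u)_x=-2e^{-x}A$ between $q(t,\xi)$ and $q(t,\xi_2)$, we get
$$
|u(t,q(t,\xi))|\le e^{-\ell(t)}\|u(t)\|_{L^\infty}+\sqrt2\,\|A(t)\|_{L^2(]-\infty,q(t,\xi_2)[)}\longrightarrow0 .
$$
This proves \eqref{esc}. \qed

\section{Proof of Theorem \ref{main}}

We need two lemmas on the sign of $A$ along the characteristics. The first one says that, in a global solution, a block of momentum eventually imposes its sign at its right end, whatever the momentum elsewhere.

\begin{lemma}\label{lemsign}
Assume that $T^*=+\infty$. Let $\xi_1<\xi_2$ be such that $y_0\ge0$ and $y_0\not\equiv0$ on $[\xi_1,\xi_2]$, and such that $y_0\not\equiv0$ on $]\xi_2,+\infty[$. Then for all $t$ large enough,
$$
A(t,q(t,\xi_2))>0\qquad\text{and}\qquad I(t,q(t,\xi_2))>0 .
$$
If instead $y_0\le0$ on $[\xi_1,\xi_2]$, both inequalities are reversed.
\end{lemma}

\begin{proof}
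By \eqref{transport}, $y(t)\ge0$ on $[q(t,\xi_1),q(t,\xi_2)]$. If one of the two inequalities fails at time $t$, then \eqref{twothirds} and Lemma \ref{lemblock} give
$$
0<\int_{\xi_1}^{\xi_2}y_0^{2/3}\le C\|A(t)\|_{L^3(]-\infty,q(t,\xi_2)[)}^{2/3}.
$$
By \eqref{escA}, this is impossible for large $t$. The last assertion follows by changing $u$ into $-u$, which leaves $q$ unchanged.
\end{proof}

The second lemma says that the positivity of $A$ persists at the right of a characteristic on which $I$ stays positive. It does not involve the sign of $y$.

\begin{lemma}\label{lempersist}
Let $\xi_*<\xi^*$ and $T<T^*$. Assume that $I(t,q(t,\xi_*))>0$ for all $t\in[T,T^*[$, and that $A(T,q(T,\xi))>0$ for all $\xi\in[\xi_*,\xi^*]$. Then
$$
A(t,q(t,\xi))>0,\qquad\forall(t,\xi)\in[T,T^*[\times[\xi_*,\xi^*].
$$
\end{lemma}

\begin{proof}
Suppose the contrary. Let $t_1>T$ be the first time at which $A(t,q(t,\cdot))$ has a zero in $[\xi_*,\xi^*]$. For $t\in[T,t_1]$, set $x_*=q(t,\xi_*)$. Then for any $x\in[x_*,q(t,\xi^*)]$,
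$$
I(t,x)=e^{x_*-x}I(t,x_*)+\int_{x_*}^xe^{z-x}A^3(t,z)\,dz>0 .
$$
Fix $\xi\in[\xi_*,\xi^*]$ and set $g(t)=\exp\int_T^t(uB)(\tau,q(\tau,\xi))\,d\tau$. By \eqref{DA},
$$
\frac d{dt}\Big(g(t)A(t,q(t,\xi))\Big)=2g(t)I(t,q(t,\xi))>0\qquad\text{on }[T,t_1].
$$
Hence $A(t_1,q(t_1,\xi))>0$ for every $\xi\in[\xi_*,\xi^*]$, which contradicts the definition of $t_1$.
\end{proof}

We now prove the theorem.

\emph{Case 1: $y_0$ has a constant sign.} We recall the known argument. By \eqref{transport} and \eqref{defA}, $A$ and $B$ have this same sign for all $t<T^*$. Then \eqref{rel} gives $|u_x|\le|u|\le\sqrt{E(u_0)/2}$, and $T^*=+\infty$ by Proposition \ref{WP}.

\emph{Case 2: $u_0$ satisfies Hypothesis \ref{hyp}.} Changing $u$ into $-u$ if necessary, we may assume that $y_0(\xi_1)>0$ at some point $\xi_1$ and that $y_0$ takes a negative value at the right of $\xi_1$. Set
$$
\xi_*=\inf\{\xi>\xi_1:\ y_0(\xi)<0\}.
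$$
Then $\xi_*>\xi_1$, $y_0\ge0$ on $[\xi_1,\xi_*]$, and $y_0$ takes negative values in every interval $]\xi_*,\xi_*+\eta[$ with $\eta>0$.

Assume that $T^*=+\infty$. By Lemma \ref{lemsign}, applied to $[\xi_1,\xi_*]$, there exists $T$ such that $A$ and $I$ are positive at $(t,q(t,\xi_*))$ for all $t\ge T$. By continuity, there exists $\xi^*>\xi_*$ such that $A(T,q(T,\cdot))>0$ on $[\xi_*,\xi^*]$. Lemma \ref{lempersist} then gives
\begin{equation}\label{forever}
A(t,q(t,\xi))>0,\qquad\forall t\ge T,\quad\forall\xi\in[\xi_*,\xi^*].
\end{equation}
Now choose $\xi_*<\xi_3<\xi_4<\xi^*$ such that $y_0<0$ on $[\xi_3,\xi_4]$. By continuity, $y_0\not\equiv0$ on $]\xi_4,+\infty[$. Lemma \ref{lemsign}, applied to $[\xi_3,\xi_4]$, shows that $A(t,q(t,\xi_4))<0$ for large $t$. This contradicts \eqref{forever}. Hence $T^*<+\infty$.

Finally, $u$ is bounded by the conservation of $E$. If \eqref{break} failed, $uu_x$ would be bounded from below on $[0,T^*[\times\R$. By \eqref{transport}, $y$ would then be bounded, and so would $u_x=G^*\mu-G\mu$. This is excluded by Proposition \ref{WP}, and the proof of Theorem \ref{main} is complete. \qed

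\begin{proof}[Proof of Corollary \ref{coro}]
If $y_0\not\equiv0$ has a constant sign, then $u_0=\frac12e^{-|\cdot|}*y_0$ has no zero and $|u_0'|\le|u_0|$. Together with Theorem \ref{main}, this gives the first assertion.

Convergence in $H^s(\R)$ implies uniform convergence of the momentum densities, so the set of global data is closed. Now let $h\in C_c^\infty(\R)\setminus\{0\}$. Since $h$ has zeros, $h-h''$ takes both signs. Let $u_0\in H^s(\R)$ and $\eta>0$. As $y_0$ tends to $0$ at infinity, $u_0+\eta h(\cdot-n)$ satisfies Hypothesis \ref{hyp} for $n$ large. Hence the set of global data has empty interior.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lemLax}}

Let $v\in Z$ be a solution of \eqref{lin}. We set
$$
w=G^*v,\qquad\theta=\int_{-\infty}^xAv,\qquad\varphi=\int_{-\infty}^x\mu w,\qquad k=G(\mu\varphi),\qquad\Theta=\int_{-\infty}^xAk .
$$
Thus $Kv=4k$, and \eqref{lin} reads $Dv=-uu_xv+4A\theta$. We have to prove that $k\in Z$ and that
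\begin{equation}\label{goal}
Dk=-uu_xk+4A\Theta .
\end{equation}
We have $w_x=w-v$ and $k_x=\mu\varphi-k$. In particular $(Aw)_x=\mu w-Av$, so that
\begin{equation}\label{phi}
\varphi=Aw+\theta .
\end{equation}
It follows that $w$, $\theta$ and $\varphi$ are of class $C^1$ in $(t,x)$, that $D\varphi\to0$ as $x\to-\infty$, and that $k\in C([0,T];H^1)$. The computations below, which rely on \eqref{comm}, are therefore valid in the sense of distributions.

\emph{Step 1: the equation for $w$.} On the one hand,
$$
(1-\partial_x)Dw=Dv-2uu_x(w-v)=uu_xv-2uu_xw+4A\theta .
$$
On the other hand, since $u-u_x=2A$,
$$
(1-\partial_x)(u^2w+2u\theta)=u(u-2A)v-2uu_xw+4A\theta=uu_xv-2uu_xw+4A\theta .
$$
As $1-\partial_x$ is injective on $L^2(\R)$, we obtain
\begin{equation}\label{Dw}
Dw=u^2w+2u\theta .
\end{equation}

\emph{Step 2: the equation for $\varphi$.} By \eqref{Dw} and \eqref{phi},
$$
\partial_xD\varphi=D(\mu w)+2uu_x\mu w=\mu\big(-uu_xw+u^2w+2u\theta\big)=2u\mu\varphi .
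$$
We also have $(uk)_x=u\mu\varphi-2Ak$, so that $2uk+4\Theta$ has the same derivative as $D\varphi$. Both functions tend to $0$ at $-\infty$, and thus
\begin{equation}\label{Dphi}
D\varphi=2uk+4\Theta .
\end{equation}

\emph{Step 3: the equation for $k$.} By \eqref{Dphi},
$$
(1+\partial_x)Dk=D(\mu\varphi)+2uu_x(\mu\varphi-k)=-uu_x\mu\varphi+4\mu\Theta+(2u\mu-2uu_x)k ,
$$
whereas
$$
(1+\partial_x)(-uu_xk+4A\Theta)=-uu_x\mu\varphi+4\mu\Theta+\big(4A^2-(uu_x)_x\big)k .
$$
These two expressions agree, because $4A^2=u^2-2uu_x+u_x^2$ and $(uu_x)_x=u^2+u_x^2-2u\mu$.

After integration against a test function of $t$, the difference of the two sides of \eqref{goal} belongs to $L^2(\R)$ and is annihilated by $1+\partial_x$. It is therefore zero. This proves \eqref{goal}, which in turn gives $k_t\in C([0,T];L^2)$, that is $k\in Z$. \qed

\end{document}
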